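\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[margin=1.15in]{geometry}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\range}{range}

\title{A Short Proof of Equilibrium in Search Markets\\ with Platform Recommendation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a platform allocates visits by a score, prices and advertising must be determined together with consumer search. Li, Yu, and Zhang (2026) characterize the equilibria of such a market and show that one exists. This note gives a simpler proof of their theorem under the same assumptions. At a given search rule, the advertising of all sellers maximizes one strictly concave function. Search rules, including those with exit, lie on a half-line, and the first point at which an inspection is worth no more than its cost is an equilibrium. The same construction with advertising frozen supplies play off the equilibrium path. Their uniqueness condition follows from a comparison of two markets, without differentiating advertising or the demand scale.
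\end{abstract}

\noindent\textit{Keywords}: consumer search, recommendation, advertising, potential function, equilibrium existence.\\
\textit{JEL codes}: C62, D43, D83, L13.

\section{Introduction}

On a large online marketplace, a seller's traffic depends on what it charges and on what it spends on promotion. \citet{LYZ2026}, henceforth LYZ, describe rules of this kind at Amazon, Etsy, Pinduoduo, and Alibaba, and build a model for comparing them. Their comparisons rest on their Theorem~1, which shows that an equilibrium exists and reduces equilibrium with active search to one equation. Their Proposition~1 adds a condition under which the outcome is unique.

Three features of the market lengthen their proofs. Advertising depends on a demand scale that itself depends on advertising, and some sellers may spend nothing. Consumers may search actively, randomize, or leave after one inspection. Subgame perfection also requires play to be specified after every distribution of advertising. How much separate treatment do these features need?

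This note proves the theorem with one concave maximization and one crossing argument. The logarithm of the demand scale, less a suitably weighted sum of expenditures, has partial derivatives proportional to the sellers' marginal profits. Maximizing it gives existence, uniqueness, and continuity of advertising at once, so there is no scale equation left to solve. Adding the reservation utility to the continuation probability then places all search rules on a half-line. The first point at which the gain from search is at most its cost gives an equilibrium when advertising adjusts, and a continuation when advertising is sunk. For uniqueness, the fact that sales sum to one bounds the change in the scale directly.

The model, both results, the demand formula, and the pricing condition are due to LYZ, whose proofs are the only earlier ones known to us. Their market descends from \citet{Wolinsky1986} and \citet{AR1999}, with advertising for attention as in \citet{HM2011}. \citet{Li2026} studies existence with finitely many firms, which is a different problem. The stopping rule and its verification are classical \citep{CR1961,McCall1970}.

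The tools are also known. LYZ solve for best replies to an aggregate and then for the aggregate, much as \citet{CH2005} do for contests. We use a weighted potential instead \citep{MS1996,Sandholm2001}. The closest precedent is \citet{LS2020}, who analyze large-population Tullock contests as potential games. Indexing a monotone graph by the sum of its coordinates is the device of \citet{Minty1962}. The uniqueness proof shares with LYZ the covariance inequality of \citet{Gruss1935}; the integrated form used here is a known comparison between total variation and Hilbert's projective metric \citep[see][]{CF2023}. The contribution is to identify the potential for this market and to obtain the shorter proofs.

Section~\ref{sec:model} restates the market. Section~\ref{sec:eq} introduces the potential and states the results. Section~\ref{sec:disc} compares the two arguments. The appendices contain complete proofs, which invoke no result of LYZ.

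\section{Recommendation, Search, and Demand}\label{sec:model}

\subsection{Firms, consumers, and scores}

Firms and consumers each have mass one. There are $n$ types of firms, and type $i$ is a continuum of mass $\alpha_i>0$ with quality $v_i$ and marginal cost $c_i\ge0$. A purchase from this type at price $p\ge c_i$ yields utility $v_i-p+\varepsilon_i$. Matches $\varepsilon_i$ are independent, have distribution $F_i$ and density $f_i$, and are learned on inspection. Put
\[
 S_i=1-F_i,\qquad h_i=f_i/S_i,\qquad G_i(x)=\int_x^\infty S_i(y)\,dy .
\]
A consumer inspects one product for free and pays $s>0$ for each further inspection. She may buy any inspected product or leave with zero. Each inspection draws a firm in proportion to its \emph{score}, which is $w_i(p,0)g_i(z)$ for a type-$i$ firm that charges $p$ and spends $z\ge0$ on advertising.

\begin{assumption}[Matches]\label{a:match}
Each $f_i$ is positive and continuous on $\mathbb R$, each $h_i$ is nondecreasing, and $G_i(0)<\infty$.
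\end{assumption}

\begin{assumption}[Scores]\label{a:score}
The function $w_i(\cdot,0)$ is positive, $C^1$, nonincreasing, and log-concave. The multiplier $g_i$ is continuous, strictly increasing, and strictly concave on $[0,\infty)$, and $C^1$ on $(0,\infty)$. It satisfies $g_i(0)=1$ and $\lim_{z\to\infty}g_i'(z)=0$. The right derivative $g_i'(0)$ may be infinite.
\end{assumption}

Firms advertise first and set prices second, after which consumers search. Action profiles are measurable. An \emph{equilibrium} is a subgame-perfect equilibrium in the class that LYZ consider. Firms use pure strategies, and consumers break ties by a stationary rule that depends only on aggregate offers. Continuations are \emph{aggregate-invariant}: later aggregate play depends on an advertising history only through the distribution of expenditure within each type.

Actions have the same ceilings as in LYZ. With $\bar m_i=1/h_i(c_i-v_i)$, the price ceiling is any number above $c_i+\bar m_i$, and the advertising ceiling is any $\bar z_i>0$ with $\bar m_ig_i'(\bar z_i)<\alpha_i$. The proofs show that neither binds.

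\subsection{One index for all search rules}

For $t\ge0$, define a reservation utility and a continuation probability by
\[
 u=\max\{t-1,0\},\qquad \vartheta=\min\{t,1\},
\]
so that $t=u+\vartheta$. Under \emph{rule $t$}, a consumer buys her best offer once its utility reaches $u$. Until then she continues with probability $\vartheta$ after each inspection and otherwise leaves. Thus $t=0$ means a single inspection, $0<t<1$ means random exit, and $t>1$ means \emph{active search}, $u>0$.

\begin{lemma}[Search and demand]\label{l:search}
Fix any action profile. Let $X$ be the utility found on an inspection and let $\Gamma(y)=\E(X-y)_+$. Up to events of probability zero, the optimal plans with stationary tie-breaking are the rules $t$ with
\begin{equation}\label{e:search}
 \Gamma(u)\le s,\quad\text{with equality if }t>0 .
\end{equation}
A smallest such $t$ exists, and all have the same $u$. Under rule $t$, a type-$i$ firm choosing $(p,z)$ earns
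\begin{equation}\label{e:profit}
 (p-c_i)\,w_i(p,0)\,S_i(u+p-v_i)\,\frac{g_i(z)}{C}-z ,
\end{equation}
where the \emph{demand scale} $C>0$ is the integral over firms of the score times the probability that a visit to the firm ends the search.
\end{lemma}

\section{Equilibrium and the Advertising Potential}\label{sec:eq}

\subsection{Firm choices and existence}

Assumptions~\ref{a:match} and~\ref{a:score} hold throughout. In~\eqref{e:profit}, advertising and the scale only multiply the term that depends on price. The best price therefore depends on $u$ alone. Write $b_i(p)=-\partial_p\log w_i(p,0)$, which is nonnegative and nondecreasing.

\begin{lemma}[Prices]\label{l:price}
For each $u\ge0$, profit~\eqref{e:profit} has a unique maximizer $p_i(u)$ in price, the same for all $z$ and $C$. It is continuous in $u$, lies in $(c_i,c_i+\bar m_i]$, and solves
\begin{equation}\label{e:price}
 \frac1{p-c_i}=h_i(u+p-v_i)+b_i(p).
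\end{equation}
\end{lemma}

From now on, $S_i$, $h_i$, and $G_i$ without arguments are evaluated at the cutoff $x_i=u+p_i(u)-v_i$, and $b_i$ at $p_i(u)$. Set
\[
 m_i=p_i(u)-c_i,\qquad a_i=w_i(p_i(u),0),\qquad V_i=m_ia_iS_i,\qquad d_i=1-\vartheta+\vartheta S_i .
\]
These are the markup, the score without advertising, the maximized price term in~\eqref{e:profit}, and the probability that a visit ends the search. All are positive and continuous in $t$. If every type-$i$ firm spends $z_i$, the scale is
\[
 C_t(z)=\sum_i\alpha_ia_id_i\,g_i(z_i),
\]
and expenditures are optimal at that scale when, for every $i$,
\begin{equation}\label{e:ads}
 \frac{V_i}{C_t(z)}\,g_i'(z_i)\le1,\quad\text{with equality if }z_i>0 .
\end{equation}
The main observation is that these $n$ coupled conditions describe a single optimum.

\begin{lemma}[The advertising potential]\label{l:pot}
For each $t\ge0$, system~\eqref{e:ads} has exactly one solution $z^t\in[0,\infty)^n$, namely the maximizer of
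\[
 \Phi_t(z)=\log C_t(z)-\sum_i\frac{\alpha_id_i}{m_iS_i}\,z_i .
\]
It is continuous in $t$ and satisfies $z_i^t<\bar z_i$.
\end{lemma}

Under active search $d_i=S_i$, and the potential is $\log C-\sum_i\alpha_iz_i/m_i$. Dividing expenditure by the markup expresses it as the number of sales needed to pay for it. In these units, sellers with different margins behave as if they shared one objective.

Advertising matters to consumers only through the vector $\gamma$ of mean multipliers within types. At prices $p_i(u)$, the gain $\Gamma(u)$ from an inspection equals
\[
 M(u;\gamma)=\frac{\sum_i\alpha_ia_i\gamma_iG_i}{\sum_i\alpha_ia_i\gamma_i}.
\]
Let $\gamma^t=(g_i(z_i^t))_i$. The outcome made up of rule $t$, prices $p_i(u)$, and advertising $z^t$ is \emph{consistent} if
\begin{equation}\label{e:consistent}
 M(u;\gamma^t)\le s,\quad\text{with equality if }t>0 .
\end{equation}
The cases $t=0$, $0<t\le1$, and $t>1$ are the three branches in LYZ. For $u>0$, write $M(u)=M(u;\gamma^{1+u})$.

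\begin{theorem}[Market equilibrium; Theorem 1 of LYZ]\label{t:main}
\leavevmode
\begin{enumerate}
\item For each $u>0$, exactly one scale $C(u)>0$ and one advertising vector $z(u)$ satisfy $C=\sum_i\alpha_ia_iS_ig_i(z_i)$ together with $V_ig_i'(z_i)/C\le1$ for all $i$, with equality if $z_i>0$.
\item An equilibrium exists, possibly with $u=0$. Every consistent outcome is the outcome of a subgame-perfect equilibrium with aggregate-invariant continuations, and every equilibrium outcome is consistent. In particular, the equilibria with active search correspond exactly to the roots $u>0$ of $M(u)=s$.
\end{enumerate}
\end{theorem}

\subsection{Uniqueness}

A higher reservation utility lowers the gain from every product, but it may also move visits toward the better ones. The next condition limits the second effect. Suppose each type has a reservation utility $u_i^s>0$ at which $G_i=s$, and let $I=[\min_iu_i^s,\max_iu_i^s]$. Let $\hat z_i$ maximize $\hat R_ig_i(z)-z$, where $\hat R_i=\max_{u\in I}\{V_i/\sum_j\alpha_ja_jS_j\}$. Write $\range_i$ for the maximum over types less the minimum, write $p_i'$ for $dp_i/du$, and define
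\begin{gather*}
 \bar\chi=\max_i\sup_{0<z\le\hat z_i}\frac{-g_i'(z)^2}{g_i(z)g_i''(z)},\qquad \Delta_G=\range_iG_i,\\
 \Delta_J=\range_i(-b_ip_i')+\bar\chi\Bigl[\max_ih_i-\min_i\{h_i+(h_i+b_i)p_i'\}\Bigr].
\end{gather*}
A supremum over an empty interval counts as zero.

\begin{proposition}[Unique equilibrium; Proposition 1 of LYZ]\label{p:unique}
Let every $u_i^s$ be positive. Let $h_i$ be $C^1$ and $w_i(\cdot,0)$ be $C^2$ at the cutoffs and prices arising for $u\in I$. Let $g_i$ be $C^2$ with $g_i''<0$ on $(0,\hat z_i]$, and let $\bar\chi<\infty$. If
\begin{equation}\label{e:test}
 \Delta_G\Delta_J<4\min_iS_i(1+p_i')\quad\text{throughout }I,
\end{equation}
then there is exactly one equilibrium outcome, and it has active search. Prices and search after each advertising history are unique as well.
\end{proposition}

\section{Discussion and Extensions}\label{sec:disc}

\subsection{What the argument removes}

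Both proofs need the stopping rule, demand, the pricing condition, and a check of individual deviations. Table~\ref{tab} lists the remaining steps.

\begin{table}[htbp]
\centering\small
\caption{The steps that differ between the two proofs}\label{tab}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.17\textwidth}>{\raggedright\arraybackslash}p{.48\textwidth}>{\raggedright\arraybackslash}p{.28\textwidth}@{}}
\toprule
Step & LYZ, Appendices A and B & This note\\
\midrule
Advertising and scale & Construct best replies, prove their monotonicity and continuity, solve a scale equation, and bracket its root to prove continuity. & Maximize one strictly concave function.\\[4pt]
Existence & Distinguish three branches and look for a root in either of two variables. & Take a first crossing.\\[4pt]
Play off the path & Prove existence again, then select measurably from a closed-graph correspondence on a space of probability measures. & Take the same first crossing with $\gamma\in\mathbb R^n$ fixed.\\[4pt]
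Uniqueness & Cap best replies, prove that the scale is Lipschitz, differentiate it almost everywhere, and integrate across entry points. & Compare two markets in which sales sum to one.\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Advertising returns that do not vanish}

The potential never calls for a best reply to an arbitrary return, so Theorem~\ref{t:main} holds without the condition $g_i'(z)\to0$. That condition serves only to make marginal profit negative from $\bar z_i$ onward. But $C_t(z)\ge\alpha_ia_iS_ig_i(z_i)$, and concavity gives $z_ig_i'(z_i)\le g_i(z_i)$. The left side of~\eqref{e:ads} is therefore at most $\bar m_i/(\alpha_iz_i)$, and the same proof works with any ceilings $\bar z_i>\bar m_i/\alpha_i$.

\section{Conclusion}

Given a search rule, competition for visits in this market is a concave maximization problem. Once search rules are placed on a half-line, equilibrium and every continuation are found by the same crossing argument. Zero advertising and consumer exit are corners of these two problems and need no separate construction.

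\appendix
\section*{Appendices}

Appendix~\ref{app:main} proves the theorem and Appendix~\ref{app:unique} the uniqueness condition. Three standard facts are used.
\begin{itemize}
\item \emph{Wald's identity.} A sum of i.i.d.\ variables with mean zero, stopped at a stopping time with finite mean, has mean zero.
\item \emph{The maximum theorem} \citep{Berge1963}. If a jointly continuous function has, for each parameter, a unique maximizer on a fixed compact set, then that maximizer is continuous in the parameter.
\item \emph{Gr\"uss's inequality.} The covariance of two bounded variables is at most one quarter of the product of their ranges.
\end{itemize}

\section{Proofs of Lemmas~\ref{l:search}--\ref{l:pot} and Theorem~\ref{t:main}}\label{app:main}

\subsection{Proof of Lemma~\ref{l:search}}

The function $\Gamma$ decreases continuously and strictly from $\infty$ to $0$, so $\Gamma(r)=s$ for one real $r$. Suppose a consumer's best option, including exit, is $y\ge0$. If she makes $T$ more inspections, she obtains
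\[
 \max\{y,X_1,\dots,X_T\}-sT\le r+(y-r)_++\sum_{k=1}^T\bigl[(X_k-r)_+-s\bigr].
\]
By Wald's identity, the right side has the same mean under every plan.\footnote{Plans with $\E T=\infty$ are worth $-\infty$ and can be ignored. The payoff is at most $y+\sum_{k\ge1}(X_k-sk/2)_+-sT/2$, and the series has finite mean because nondecreasing hazards make $\Gamma$ decay exponentially.} Equality requires that some option reach $r$ and that at most one exceed it. It holds almost surely exactly when she continues whenever her best option is below $r$ and stops whenever it is above $r$. Such plans have finite expected length, since $\Pr(X>r)>0$. The optimal rules are thus $t=1+r$ if $r>0$, all $t\in[0,1]$ if $r=0$, and $t=0$ if $r<0$. This is~\eqref{e:search}.

Let $Z$ be the total score. Each inspection ends the search with probability $C/Z$, so there are $Z/C$ inspections on average. A firm with score $w$ receives them at rate $w/Z$ and sells on each with probability $S_i(u+p-v_i)$. This gives~\eqref{e:profit}.\qed

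\subsection{Proof of Lemma~\ref{l:price}}

The price term in~\eqref{e:profit} has logarithmic derivative $1/(p-c_i)-h_i(u+p-v_i)-b_i(p)$. This is continuous and strictly decreasing in $p$, tends to $\infty$ as $p\downarrow c_i$, and is nonpositive at $c_i+\bar m_i$. Its only zero is the unique maximizer. The maximum theorem on $[c_i,c_i+\bar m_i]$ gives continuity.\qed

\subsection{Proof of Lemma~\ref{l:pot}}

Since $C_t$ is positive and strictly concave, $\Phi_t$ is strictly concave. Its partial derivatives are
\begin{equation}\label{e:grad}
 \frac{\partial\Phi_t}{\partial z_i}
 =\frac{\alpha_id_i}{m_iS_i}\left[\frac{V_i}{C_t(z)}\,g_i'(z_i)-1\right].
\end{equation}
Hence~\eqref{e:ads} is necessary and sufficient for a maximum on $[0,\infty)^n$. (A point with $z_i=0$ and $g_i'(0)=\infty$ is neither a solution nor a maximum.) From $d_i\ge S_i$ and $g_i\ge1$ we get $V_i/C_t(z)\le\bar m_i/\alpha_i$, so the bracket is negative whenever $z_i\ge\bar z_i$. We may therefore maximize over the fixed box $\prod_i[0,\bar z_i]$. The maximizer exists, is unique, lies below the ceilings, and is continuous in $t$ by the maximum theorem.\qed

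\subsection{Proof of Theorem~\ref{t:main}}

Part 1 is Lemma~\ref{l:pot} at $t=1+u$, where $d_i=S_i$. Part 2 has three steps.

\paragraph{A consistent outcome exists.}
The gain $M(u;\gamma^t)$ is continuous in $t$. It is at most $\max_iG_i(u+c_i-v_i)$, which tends to zero as $t\to\infty$. So there is a least $t\ge0$ at which the gain is at most $s$, and by continuity this $t$ satisfies~\eqref{e:consistent}.

\paragraph{Every consistent outcome is implemented.}
Let $t^*$ be consistent, with reservation utility $u^*$. Put $U(\gamma^{t^*})=u^*$. For any other $\gamma$, let $U(\gamma)$ be the least $u\ge0$ with $M(u;\gamma)\le s$, which exists as above.\footnote{The function $U$ is Borel. Before its value at $\gamma^{t^*}$ is reset, $\{U>y\}$ is the open set $\{\gamma:\min_{0\le u\le y}M(u;\gamma)>s\}$ for each $y\ge0$.} In both cases,
\begin{equation}\label{e:cont}
 M(U(\gamma);\gamma)\le s,\quad\text{with equality if }U(\gamma)>0 .
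\end{equation}
Let firms advertise $z^{t^*}$. After any advertising history with mean multipliers $\gamma$, let type $i$ charge $p_i(U(\gamma))$. After any action profile, let consumers use rule $t^*$ if it is optimal, and the smallest optimal rule otherwise. These strategies depend only on aggregates, and consumers always act optimally.

After any advertising history,~\eqref{e:cont} and Lemma~\ref{l:search} show that the prescribed prices induce reservation utility $U(\gamma)$. By Lemma~\ref{l:price}, each firm's price is then optimal, whatever it has spent. On the path, consumers use $t^*$ and the scale is $C=C_{t^*}(z^{t^*})$, and no single firm can change either. A firm that spends $z$ and prices optimally earns $V_ig_i(z)/C-z$. By~\eqref{e:ads}, this concave function is maximized at $z_i^{t^*}$. The strategies are subgame perfect.

\paragraph{Every equilibrium outcome is consistent.}
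In any equilibrium, consumers use some rule $t$ on the path, by Lemma~\ref{l:search}. Continuations and tie-breaking depend only on aggregates, so each firm maximizes~\eqref{e:profit} with $t$ and $C$ given. It charges $p_i(u)$, and strict concavity of $g_i$ makes all firms of its type spend the same $z_i$. Thus $C=C_t(z)$. Marginal profit is the bracket in~\eqref{e:grad}, which is negative at the ceiling, so~\eqref{e:ads} holds and $z=z^t$. Condition~\eqref{e:search} now reads~\eqref{e:consistent}.\qed

\section{Proof of Proposition~\ref{p:unique}}\label{app:unique}

\paragraph{The candidate interval.}
Let $u$ rise. If $p_i$ rose, the left side of~\eqref{e:price} would fall and the right side would not. If $x_i$ failed to rise, $p_i$ would fall, so the left side would rise and the right side would not. Hence $m_i$ is nonincreasing in $u$ and $G_i$ is strictly decreasing. For every $\gamma$, it follows that $M(u;\gamma)>s$ to the left of $I$, including at zero, and $M(u;\gamma)<s$ to the right.

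By Lemmas~\ref{l:search} and~\ref{l:price}, a continuation after mean multipliers $\gamma$ therefore has prices $p_i(u)$ for a root $u\in I$ of $M(u;\gamma)=s$. Likewise, every equilibrium is given by a root of $M(u)=s$ in $I$. Both exist by Theorem~\ref{t:main}. It remains to show that these functions strictly decrease on $I$.

Fix $u<u+\eta$ in $I$. For a positive quantity $Y$, write $\delta Y=\log Y(u+\eta)-\log Y(u)$.

\paragraph{The change in scores.}
Let $R_i=V_i/C$ be the return to the multiplier. Since $C\ge\sum_j\alpha_ja_jS_j$, we have $R_i\le\hat R_i$, and so $z_i\le\hat z_i$ on $I$. If type $i$ chooses $z<\tilde z$ at returns $R$ and $\tilde R$ respectively, then $Rg_i'(z)\le1=\tilde Rg_i'(\tilde z)$. Integrating $g_i'/g_i\le-\bar\chi g_i''/g_i'$ gives
\[
 0<\log\frac{g_i(\tilde z)}{g_i(z)}\le\bar\chi\log\frac{g_i'(z)}{g_i'(\tilde z)}\le\bar\chi\log\frac{\tilde R}{R},
\]
including when $z=0$. Whichever way advertising moves, $\delta g_i$ thus lies between $0$ and $\bar\chi\,\delta R_i$.

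Put $A_i=a_iS_i$. Markups do not rise, so $\delta V_i\le\delta A_i$. Let $K=[\min_i\delta V_i,\max_i\delta A_i]$. Total sales $\sum_i\alpha_ig_iA_i/C$ equal one in both markets. If $\delta C$ lay below $K$, every $A_i/C$ and every $R_i$ would rise, no $g_i$ would fall, and sales would rise. If it lay above $K$, sales would fall. Hence $\delta C\in K$.

The interval $K-\delta C$ therefore contains zero and every $\delta R_i$, so every $\delta g_i$ lies in $\bar\chi(K-\delta C)$. With $|K|$ the length of $K$, the scores $w_i=a_ig_i$ satisfy
\begin{equation}\label{e:range}
 \range_i\delta w_i\le\range_i\delta a_i+\bar\chi|K|=\eta\Delta_J+o(\eta)\quad\text{as }\eta\downarrow0 .
\end{equation}
The expansion involves prices only. They are differentiable by the implicit function theorem applied to~\eqref{e:price}, and
\[
 (\log a_i)'=-b_ip_i',\qquad(\log A_i)'=-h_i-(h_i+b_i)p_i',\qquad(\log V_i)'=-h_i .
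\]
With $\gamma$ fixed, the multipliers do not change and~\eqref{e:range} holds as well.

\paragraph{The change in the gain from search.}
First hold each $G_i$ at its value at $u$, and average with weights proportional to $\alpha_iw_i(u)e^{\tau\,\delta w_i}$ for $0\le\tau\le1$. The derivative of this average in $\tau$ is the covariance of $G_i$ and $\delta w_i$ under those weights. By Gr\"uss's inequality, moving to the new weights adds at most $\frac14\Delta_G\range_i\delta w_i$. Next update the gains, each of which changes by $-\eta S_i(1+p_i')+o(\eta)$. Together,
\[
 M(u+\eta)-M(u)\le\eta\Bigl[\tfrac14\Delta_G\Delta_J-\min_iS_i(1+p_i')\Bigr]+o(\eta).
\]
By~\eqref{e:test}, this is negative for all small $\eta>0$. On any closed subinterval of $I$, the continuous function $M$ can therefore attain its minimum only at the right endpoint, so it is strictly decreasing. The same argument applies to $M(\cdot\,;\gamma)$.\qed

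\end{document}
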